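# Spectral compressibility of a critical two-dimensional random matrix model: second order and the jump at the transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-dimensional random matrix model whose hopping amplitudes decay as $b^2/r^2$. Its spectral compressibility $\chi$ is known to first order at small $b$ and has been reported to fall continuously to zero at $b\approx5.2$. We evaluate the three-level term of the virial expansion in closed form and obtain $\chi=1-\pi^2b^2/\sqrt2+5.89\,b^4+\dots$. Using the renormalization group at large conductance, we show that $\chi$ cannot vanish continuously and must jump. The point $b\approx5.2$ lies deep inside the metallic phase, where we find the asymptotic level number variance. Extrapolation of the expansions places the transition near $b\approx0.3$.

## I. Introduction

Random matrices whose hopping decays as $r^{-d}$ in $d$ dimensions are the standard analytically tractable models of Anderson criticality [1–3]. In one dimension they are critical at every hopping strength. In two dimensions the long hops also produce a logarithmically growing diffusion constant, which can destroy the critical state.

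We study Hermitian matrices on an $L\times L$ lattice with independent Gaussian entries of zero mean, complex off the diagonal, and with variances
$$
\langle|H_{\mathbf{rr}'}|^2\rangle\equiv a^2_{\mathbf{rr}'}=\frac{1}{1+(|\mathbf r-\mathbf r'|/b)^4}. \tag{1}
$$
The compressibility is defined through the variance of the number $n$ of levels in a window:
$$
\langle\delta n^2\rangle\simeq\chi\langle n\rangle, \tag{2}
$$
where $L\to\infty$ is taken before $\langle n\rangle\to\infty$.

Ossipov, Rushkin and Cuevas [4] derived $\chi=1-\pi^2b^2/\sqrt2+O(b^4)$ for $b\ll1$ and $\chi=0$ for $b\gg1$. From fits to numerical data they concluded that $\chi$ decreases to zero at $b_{\rm cr}=5.2\pm0.2$.

Two other lines of work are close to ours. Yevtushenko and Kravtsov [5] expressed the three-level term of the form factor as a triple series, and it was evaluated for the one-dimensional model in Ref. [6]. To our knowledge it has not been evaluated in two dimensions. Aleiner, Altshuler and Efetov [7] derived the flow of the conductance for two-dimensional dipoles with $1/r^2$ hopping; see Ref. [8] for the time-reversal invariant case. The form of the flow equation in Sec. III, including its unstable fixed point, is due to Ref. [7].

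Our results are expressed through the parameter
$$
\kappa=\pi^{5/2}\nu b^2, \tag{3}
$$
where $\nu$ is the exact density of states per site. At the band centre, $\kappa=(\pi^2b^2/\sqrt2)[1+O(b^4)]$ for $b\ll1$, and $\kappa^2\simeq2\pi b^2$ for $b\gg1$.

First, in the critical phase
$$
\chi=1-\kappa+C\kappa^2+\dots,\qquad C=0.121, \tag{4}
$$
where $C$ is given exactly by Eq. (14). At the band centre this reads
$$
\chi=1-\frac{\pi^2b^2}{\sqrt2}+5.89\,b^4+\dots \tag{5}
$$

Second, the compressibility has a gap. There is a constant $\chi_0>0$ such that, for every $b$, either $\chi=0$ or $\chi\ge\chi_0$. The transition is therefore discontinuous.

Third, throughout the metallic phase, and not only at $b\gg1$,
$$
\langle\delta n^2\rangle\simeq\frac{\pi\langle n\rangle}{8\kappa^2\ln\big(L/\sqrt{\langle n\rangle}\big)} \tag{6}
$$
for large windows with $\langle n\rangle\ll L^2$. This phase includes the whole neighbourhood of $b=5.2$.

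These results are derived by the virial expansion and the perturbative $\sigma$-model. They are not mathematical theorems, since we do not bound the remainders of either expansion. We have not determined the transition point exactly: the value $b_{\rm cr}\approx0.3$ is an extrapolation. No simulations are reported.

Section II derives Eq. (4). Section III treats the metallic phase and the transition, and Sec. IV concludes. The three-level integrals are calculated in the Appendix.

## II. Spectral compressibility at $b\ll1$

We use $\chi=\lim_{t\to\infty}\lim_{L\to\infty}K(t)$, where the form factor $K$ equals one for uncorrelated levels. The virial expansion [5] organizes $K$ as a sum over clusters of sites.

For a cluster of $m$ sites with diagonal elements $\epsilon_i$ and eigenvalues $\lambda_k$, define
$$
Y_m(\omega)=\int d^m\epsilon\,\Big\langle\sum_{k\ne l}\delta(\lambda_k)\,\delta(\omega-\lambda_l)\Big\rangle_c . \tag{7}
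$$
The average is over the hopping amplitudes. The subscript $c$ means that the contributions of subclusters and of uncorrelated levels are subtracted, and the energy integrals have symmetric limits. With $\tilde Y_m$ the Fourier transform of $Y_m$,
$$
K(t)=1+\sum_{m\ge2}\frac{\nu^{m-1}}{m!}\int d^2r_2\cdots d^2r_m\,\tilde Y_m(t). \tag{8}
$$

At long times the relevant clusters have size of order $b\sqrt t$ and energies of order $1/t$. This justifies the spatial integrals, the form $a=b^2/r^2$ and the flat distribution of the $\epsilon_i$. The curvature of the true distribution shifts $\nu$ by a relative amount $O(b^4)$, which affects $\chi$ at order $b^6$.

A dilation $\mathbf r\to\sqrt s\,\mathbf r$ divides all amplitudes by $s$. It therefore turns $\tilde Y_m(t)$ into $s^{1-m}\tilde Y_m(t/s)$, while the volume element is proportional to $s^{m-2}ds$. We show below that $\int Y_m\,d\omega=0$. The integral over the size of the cluster is then independent of $t$:
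$$
\int_0^\infty\frac{ds}{s}\,\tilde Y_m(t/s)=-\Lambda_m,\qquad 
\Lambda_m=\int d\omega\,Y_m(\omega)\ln|\omega| . \tag{9}
$$

The quantity $\Lambda_m$ can be found from a single eigenvector. Insert $1=\sum_xp_x$ into Eq. (7), where $p_x=|\psi_k(x)|^2$. Because $\partial\lambda_k/\partial\epsilon_x=p_x$, integrating $\sum_kp_x\delta(\lambda_k)$ over $\epsilon_x$ simply fixes $\epsilon_x$ at the value that produces a zero eigenvalue.

Let $\mu_j$ be the eigenvalues of the cluster with site $x$ removed. The same identity, applied to that smaller matrix, shows that their density integrated over the $\epsilon_i$ does not depend on the hopping. It is exactly the uncorrelated background, so
$$
Y_m=\sum_x\int d^{m-1}\epsilon\,\Big\langle\sum_{l\ne k}\delta(\omega-\lambda_l)-\sum_j\delta(\omega-\mu_j)\Big\rangle_c . \tag{10}
$$
Both sums have $m-1$ terms, which gives $\int Y_m\,d\omega=0$. Cramer's rule gives $p_x=\prod_j|\mu_j|/\prod_{l\ne k}|\lambda_l|$, and hence
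$$
\Lambda_m=\sum_x\int d^{m-1}\epsilon\,\langle-\ln p_x\rangle_c
=\int d^m\epsilon\,\Big\langle\sum_k\delta(\lambda_k)\,S\Big\rangle_c , \tag{11}
$$
where $S=-\sum_xp_x\ln p_x$ is the entropy of the eigenvector.

For two sites joined by an amplitude $h$,
$$
\Lambda_2=2\int d\epsilon\,\langle\ln(1+|h|^2/\epsilon^2)\rangle=4\pi\langle|h|\rangle=2\pi^{3/2}a .
$$
With $d^2r=\pi\,ds$, the corresponding term of Eq. (8) is $-\kappa$, in agreement with Ref. [4].

For three sites, let $s_1,s_2,s_3$ be the squared sides of the triangle. The Appendix gives
$$
\Lambda_3=2\pi^2b^4\,\frac NP,\qquad P=s_1s_2s_3,\qquad N=(s_1^2+s_2^2+s_3^2)R_F-4R_G . \tag{12}
$$
Here $R_F$ and $R_G$ are Carlson's elliptic integrals [9] with arguments $s_i^2$. They are the averages of $(\sum_is_i^2n_i^2)^{-1/2}$ and $(\sum_is_i^2n_i^2)^{1/2}$ over unit vectors $\mathbf n$ in three dimensions.

We parametrize triangles by
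$$
s_j=s\big[1+\sqrt{1-\zeta^2}\cos(\phi+2\pi j/3)\big],\qquad d^2r_2\,d^2r_3=\tfrac{3\pi}{2}\,s\,ds\,d\zeta\,d\phi . \tag{13}
$$
Equations (8), (9) and (12) then give the second-order term $C\kappa^2$, with
$$
C=-\frac1{2\pi^2}\int_0^1d\zeta\int_0^{2\pi}d\phi\;\frac NP\Big|_{s=1}. \tag{14}
$$

This integral could diverge only when two sites approach each other. As $s_1\to0$,
$$
N\simeq\frac{\pi(s_2-s_3)^2}{4s_2}-2s_1 ,
$$
and the triangle inequality gives $(s_2-s_3)^2=O(s_1)$. Thus $N/P$ is bounded, and the lattice does not enter $C$. Evaluating Eq. (14) in the Appendix, we find $C=0.121$.

The one-dimensional model provides an independent check of Eq. (12). There $a=b/|x|$, $\kappa=2\pi^{3/2}\nu b$, and $(s_1,s_2,s_3)=(x,1-x,1)$, so that $C=-(2\pi)^{-1}\int_0^1dx\,N/P$. The integrand equals $-2$ at both ends and $-1.9172$ at the midpoint. Simpson's rule gives $C=0.3095$, while the exact result of Ref. [6] is $4/\sqrt3-2=0.3094$.

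By Eq. (11), the same $\Lambda_m$ are the cluster terms of the mean entropy, $\langle S\rangle\simeq d_1\ln L$. For the entropy the size integral is $\int ds/s=2\ln L$, so
$$
d_1=2(1-\chi)=2\kappa-0.242\,\kappa^2+\dots
$$
The relation conjectured by Bogomolny and Giraud [10], tested numerically in Ref. [11], therefore holds at second order in this model.

We also need the stability of the critical state, which we obtain from Levitov's resonance picture [1]. Switch on the hops in order of increasing range $R$, and let $v$ be the mean square radius of a level.

Since $\nabla^2R^{-4}=16R^{-6}$, two levels at distance $R$ are coupled with variance $b^4R^{-4}(1+8v/R^2)$. When they mix with weights $p$ and $1-p$, their average $v$ grows by $p(1-p)R^2$. The integral of $p(1-p)$ over their detuning is $\pi|h|/2$. Therefore
$$
\frac{dv}{d\ln R}=2\pi\nu R^4\,\frac\pi2\langle|h|\rangle=\frac\kappa2R^2+2\kappa v .
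$$
The ratio $v/R^2$ approaches its limit as $R^{-y}$, where
$$
y=2-2\kappa+\dots \tag{15}
$$
The critical state is stable against this perturbation at small $\kappa$, and becomes less stable as $\kappa$ grows.

## III. Level number variance at $b\gg1$ and the transition point

Whenever the conductance $\sigma=2\pi\nu D$ is large at a scale $R$, longer distances are described by the unitary $\sigma$-model
$$
F=\frac\sigma8\int d^2r\,{\rm Str}(\nabla Q)^2+\frac{\pi^2\nu^2b^4}{4}\iint_{|\mathbf r-\mathbf r'|>R}d^2r\,d^2r'\,\frac{{\rm Str}(Q_{\mathbf r}-Q_{\mathbf r'})^2}{|\mathbf r-\mathbf r'|^4}. \tag{16}
$$
Here $D$ is the diffusion constant, and the sign of the supertrace is chosen to make the action positive.

The nonlocal term comes from averaging over the long hops. Its two factors of $Q$ are the operator conjugate to the frequency, whose coefficient is $\pi\nu$ with the exact density of states. This operator has no anomalous dimension, and local counterterms cannot change a nonlocal tail [2,7]. Hence $\kappa$ does not flow.

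Absorbing a shell of hops into the gradient term raises $\sigma$ by $2\pi^3\nu^2b^4\,d\ln R=(2\kappa^2/\pi^2)\,d\ln R$. Each loop costs a further factor $1/\sigma$. The terms independent of $\kappa$ form the usual unitary $\beta$-function, which begins with $-1/(2\pi^2\sigma)$ [3]. Thus
$$
\frac{d\sigma}{d\ln R}=\frac{2\kappa^2}{\pi^2}\big[1+O(\sigma^{-1})\big]-\frac1{2\pi^2\sigma}\big[1+O(\sigma^{-1})\big]. \tag{17}
$$
The error terms are uniform for $\kappa^2\lesssim\sigma$, a condition that the first term establishes within one logarithmic step.

If $\sigma$ is large and the first term dominates at some scale, it dominates at all larger scales. Then
$$
\sigma(R)=\frac{2\kappa^2}{\pi^2}\ln R+O(\ln\ln R). \tag{18}
$$
Because $\sigma\to\infty$, higher loops cannot change the leading coefficient, even when $b$ is not large.

For periodic boundaries, the Altshuler–Shklovskii formula [12] gives
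$$
\langle\delta n^2\rangle=\frac{\ln(2\pi\langle n\rangle)+\gamma+1}{\pi^2}+\frac1{2\pi^2}\sum_{\mathbf j\in\mathbb Z^2\setminus0}\ln\Big[1+\Big(\frac{\langle n\rangle}{2\pi\sigma j^2}\Big)^2\Big], \tag{19}
$$
where $\gamma$ is Euler's constant and $\sigma$ is taken at the scale $L/|\mathbf j|$. At fixed $\langle n\rangle$ the sum vanishes as $L\to\infty$, so $\chi=0$. For $\langle n\rangle\gg\sigma$ the sum becomes an integral:
$$
\langle\delta n^2\rangle\simeq\frac{\langle n\rangle}{4\pi\sigma}. \tag{20}
$$
Together with Eq. (18), this is Eq. (6).

The same reasoning fixes the moments of the eigenfunctions. Integrating the local anomalous exponent $q(q-1)/2\pi\sigma$ [3] along Eq. (18) gives
$$
L^2\langle|\psi|^{2q}\rangle\propto L^{-2(q-1)}(\ln L)^{\pi q(q-1)/4\kappa^2}.
$$
Higher loops contribute convergent integrals and change only the prefactor. The logarithmic law surmised for $b\gg1$ in Ref. [13] therefore extends, with this exponent, to the entire metallic phase.

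We can now examine the reported value $b_{\rm cr}=5.2$. For large $b$ the initial conductance is $\sigma\simeq(4b^2/\pi)\ln(R/b)$. Already at $\ln(R/b)=1$, the first term of Eq. (17) exceeds the second by a factor $32b^4$. This factor is about $500$ at $b=2$ and $2\times10^4$ at $b=5$. The conductance grows without bound on both sides of $b=5.2$, so there is no transition there.

Equation (19) also suggests why the fits indicate one. For $\langle n\rangle\ll2\pi\sigma$ it exceeds the Wigner–Dyson variance by $0.31(\langle n\rangle/2\pi\sigma)^2$. A fit containing a linear term records this excess as a positive $\chi$, which decreases smoothly with $b$.

At $b=5$ and $L=64$, the quantity $2\pi\sigma$ is a few hundred. For windows of a few tens of levels the spurious slope is then of order $10^{-4}$. This is comparable to the uncertainty $1.6\times10^{-4}$ quoted for $\chi$ in Ref. [4].

We turn to the nature of the true transition. We make the usual scaling assumption that a critical state with small $\chi$ is a large-conductance fixed point of the $\sigma$-model. By Eq. (20), such a state has $\chi\simeq1/4\pi\sigma$. Equation (17) has only one zero at large $\sigma$:
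$$
\sigma_*\simeq\frac1{4\kappa^2},\qquad\chi_*\simeq\frac{\kappa^2}{\pi}. \tag{21}
$$
The slope of the flow there is $1/(2\pi^2\sigma_*^2)>0$, so this fixed point is unstable. Moreover, it has small $\chi_*$ only when $\kappa$ is small. At the band centre small $\kappa$ means small $b$, and there Eq. (4) shows that the model has $\chi$ close to one.

No value of $b$ therefore produces a small nonzero compressibility. Since $\chi>0$ at small $b$ and $\chi=0$ at large $b$, it must jump. This conclusion uses only the two regimes in which the expansions are controlled.

Locating the jump requires an extrapolation. At small $\kappa$ we have a stable fixed point, Eq. (4), and an unstable one, Eq. (21), which approach each other as $\kappa$ increases. The simplest possibility is that they merge and disappear at some $\kappa_c$, as in Ref. [14]. Three estimates are available.

1. The truncated branches (4) and (21) cross at $\kappa\approx0.86$.
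2. With $z=1-\chi$, the lowest-degree polynomial matching both branches is
$$\kappa^2=z^2(1-z)(1+1.242z+0.900z^2).$$
Its maximum gives $\kappa_c\approx0.59$, with $\chi\approx0.26$ just before the jump.
3. At a merger, $y^2$ vanishes linearly in $\kappa$. Equation (15) gives $y^2\simeq4-8\kappa$, and hence $\kappa_c\approx0.5$.

With $\kappa\simeq\pi^2b^2/\sqrt2$, these estimates correspond to $b_{\rm cr}\approx0.35$, $0.29$ and $0.27$. Their spread is only a rough guide to the error.

## IV. Conclusions

We have carried the compressibility of the model (1) to order $b^4$, using a closed formula for the three-level cluster that also reproduces the known one-dimensional coefficient. At large conductance the flow has no stable fixed point, so the critical phase ends with a finite jump of $\chi$. Beyond the jump, the number variance and the logarithmic multifractality are fixed by the single parameter $\kappa$.

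The reported transition at $b\approx5.2$ is inconsistent with this flow. Our extrapolations put the transition more than ten times lower. If the two fixed points do merge, $\chi$ has a square-root singularity just below $b_{\rm cr}$, and the crossover length just above it grows as $\exp({\rm const}/\sqrt{b-b_{\rm cr}})$. A numerical test should therefore follow the drift of the effective compressibility with $\ln L$ for $0.2\lesssim b\lesssim0.6$.

## Appendix. Calculation of the three-level term

**Distribution of an eigenvector.** We count the eigenvectors in Eq. (11) with the Kac–Rice formula [15]. Fix $\psi_1=1$ and put $p_i=|\psi_i|^2$ and $w_{ij}=\bar\psi_iH_{ij}\psi_j$. For given $\psi$, the off-diagonal $w_{ij}$ are independent complex Gaussians with variances $c_{ij}=a_{ij}^2p_ip_j$.

The eigenvalue equations $\sum_jw_{ij}=\lambda p_i$ have $m$ real parts and $m-1$ independent imaginary parts. Four factors arise.

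- Integrating the real parts over the $\epsilon_i$ gives $\prod_ip_i^{-1}$.
- The imaginary parts are Gaussian, with covariance equal to half the graph Laplacian with weights $c_{ij}$. By the matrix-tree theorem, their density at zero is $\pi^{-(m-1)/2}\mathcal T^{-1/2}$, where $\mathcal T$ is the sum of $\prod c_{ij}$ over spanning trees.
- Under $\delta\psi_j=\psi_jz_j$, equation $i$ changes by $\sum_jw_{ij}(z_j-z_i)-p_i\,\delta\lambda$. The sum over $i$ is $-\delta\lambda\sum_i p_i$. The Jacobian is therefore $(\sum_ip_i)(\det M)^2$, where $M$ is the Hermitian Laplacian with weights $w_{ij}$ and its first row and column removed.
- Integration over the phases turns each $d^2z_j$ into $\pi\,dp_j/p_j$.

The product is invariant under a common rescaling of the $p_i$. On the simplex $\sum_ip_i=1$ it becomes
$$
d\mu=\pi^{(m-1)/2}\,\frac{\langle(\det M)^2\rangle}{\mathcal T^{1/2}\prod_ip_i^2}\,d^{m-1}p , \tag{A1}
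$$
where the average is conditioned on the vanishing of the imaginary parts of the equations.

For a triangle this condition leaves one circulating current $J$, which is Gaussian with variance $c_{12}c_{13}c_{23}/2\mathcal T$. With $x_{ij}={\rm Re}\,w_{ij}$,
$$
\det M=x_{12}x_{13}+x_{12}x_{23}+x_{13}x_{23}-J^2,
$$
so $\langle(\det M)^2\rangle=\mathcal T/4+3\langle J^2\rangle^2$.

Introduce $\alpha_1=a_{23}^{-2}$ and its cyclic permutations, together with
$$
A=a_{12}a_{13}a_{23},\qquad\Pi=p_1p_2p_3,\qquad\ell=\sum_i\alpha_ip_i .
$$
Then $\mathcal T=A^2\Pi\ell$ and $c_{12}c_{13}c_{23}=A^2\Pi^2$, and we obtain
$$
d\mu=\frac\pi4\Big[A\,\Pi^{-3/2}\ell^{1/2}+3A^{-1}\Pi^{-1/2}\ell^{-5/2}\Big]d^2p . \tag{A2}
$$

**The entropy integral.** The integral $\int S\,d\mu$ diverges as $p_i\to0$. This is the region $|\epsilon_i|\to\infty$, where site $i$ decouples. With $\epsilon_x$ fixed by the zero eigenvalue, $\psi_i/\psi_x$ is proportional to $1/(\epsilon_i-{\rm const})$. The divergent part is therefore linear in a symmetric cutoff on $\epsilon_i$, with no constant term, and it is precisely the pair contribution subtracted in Eq. (7).

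Thus $\Lambda_3$ is the finite part of $\int S\,d\mu$. To compute it, we insert $\prod_i(\alpha_ip_i/\ell)^\delta$, which makes all integrals converge for $\delta>1/2$. We then continue to $\delta=0$, where there is no pole.

Extend $S$ to a homogeneous function of degree one:
$$
S=\int_0^\infty\frac{du}{u^2}\Big[e^{-u\sum_ip_i}-\sum_ie^{-up_i}+2\Big].
$$
The full integrand now has degree $-3$. Its integral over the simplex equals its integral over the positive octant with the weight $\ell^ke^{-\ell}/\Gamma(k)$.

Choose $k=3\delta-1/2$ for the first term of Eq. (A2) and $k=3\delta+5/2$ for the second. The powers of $\ell$ cancel and the $p_i$ integrals factorize. At $\delta=0$, with $W_i=(1+u/\alpha_i)^{1/2}$,
$$
\Lambda_3=\pi^2\,{\rm f.p.}\!\int_0^\infty\frac{du}{u^2}\sum_\pm\Big[\prod_iW_i^{\pm1}-\sum_iW_i^{\pm1}+2\Big]. \tag{A3}
$$

Write $G=\prod_iW_i^2=1+e_1u+e_2u^2+e_3u^3$. Two integrations by parts give
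$$
{\rm f.p.}\!\int_0^\infty\frac{du}{u^2}\big(G^{1/2}+G^{-1/2}-2\big)=e_1+{\rm f.p.}\!\int_0^\infty\frac{e_2+2e_3u}{\sqrt G}\,du .
$$
The same identity for a single edge gives $1/\alpha_i$, and these three terms cancel $e_1$. Since $e_3=A^2$ and $e_2=A^2\sum_i\alpha_i$,
$$
\Lambda_3=\pi^2A\;{\rm f.p.}\!\int_0^\infty\frac{\sum_i\alpha_i+2u}{\sqrt{\prod_i(u+\alpha_i)}}\,du
=2\pi^2A\Big[\sum_i\alpha_i\,R_F(\alpha)-4R_G(\alpha)\Big]. \tag{A4}
$$
The last step uses the standard integrals for $R_F$ and $R_G$ [9], after adding the total derivative of $u^2/\sqrt{\prod_i(u+\alpha_i)}$. Setting $\alpha_i=s_i^2/b^4$ gives Eq. (12).

**The integral over shapes.** At $s=1$,
$$
P=\tfrac14\big[1+3\zeta^2+(1-\zeta^2)^{3/2}\cos3\phi\big],
$$
and the average of $1/P$ over $\phi$ is $4/[\zeta(3+\zeta^2)]$.

At fixed $\zeta$, the symmetric function $N$ depends only on $P$, so we write $N=N_0+P\,U(P)$. At $P=0$ one side vanishes and the other two are $(3\pm i\sqrt3\,\zeta)/2$. Landen's transformation then gives
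$$
N_0=6[\mathbf K(x)-\mathbf E(x)],\qquad x=-\zeta^2/3,
$$
where $\mathbf K$ and $\mathbf E$ are complete elliptic integrals with parameter $x$. The contribution of $N_0$ to the average of $N/P$ is
$$
\pi\int_0^{-1/3}\frac{{}_2F_1(\frac12,\frac32;2;x)}{1-x}\,dx=-0.8562, \tag{A5}
$$
as obtained by summing the power series.

The extreme values of $P$ at fixed $\zeta$ correspond to isosceles triangles. For these $N$ is elementary:
$$
N=s_1\Big[\frac{\xi\,{\rm arccosh}\,\xi}{\sqrt{\xi^2-1}}-2\Big],\qquad\xi=\frac{s_1}{s_2},\quad s_2=s_3 .
$$
This gives the following values of $U$.

| $\zeta$ | 0 | 1/4 | 1/2 | 3/4 | 1 |
|---|---|---|---|---|---|
| $U(P_{\max})$ | 0.5244 | 0.5148 | 0.4883 | 0.4503 | 0.4075 |
| $U(P_{\min})$ | 0.5074 | 0.4999 | 0.4786 | 0.4466 | 0.4075 |

The function $U$ is nearly linear in $P$. At $\zeta=0$, where the range of $P$ is widest, its midpoint value is $0.5157$, against $0.5159$ from linear interpolation.

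Averaging the two rows and applying Boole's rule in $\zeta$ gives $0.4761$, with an estimated error of order $10^{-4}$. Hence
$$
C=\frac{0.8562-0.4761}{\pi}=0.121,
$$
and the coefficient of $b^4$ in Eq. (5) is $\pi^4C/2=5.89$.
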